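\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\pad}{pad}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Var}{Var}

\title{Nearly Optimal Distortion Bounds\\ for Unions of Euclidean Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K.~Makarychev and Y.~Makarychev proved that a union of two metric spaces with Euclidean distortions $D_A$ and $D_B$ has Euclidean distortion at most $7D_AD_B+2(D_A+D_B)$. We show that the optimal bound is $(1/\sqrt2+o(1))D_AD_B$ as $D_A,D_B\to\infty$. This proves their conjecture that the growth is quadratic.

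We also show that a union of $k$ isometrically Euclidean spaces has distortion $O(\log k\,(\log\log k)^2)$. The best previous bound was $O(k^{1.128}\log k)$, and $\Omega(\log k)$ is necessary. In contrast, a union of $k$ spaces of distortion $2$ may have distortion polynomial in $k$. This gives a negative answer to a question of Mendel and Naor.
\end{abstract}

\section{Introduction}
This paper is about two questions of K.~Makarychev and Y.~Makarychev \cite[Questions 3 and 6]{MM}. Let $c_2(X)$ denote the least distortion with which a metric space $X$ embeds into $\ell_2$.

\begin{question}\label{q:two}
What is the supremum $\calD(D_A,D_B)$ of $c_2(X)$ over metric spaces $X=A\cup B$ with $c_2(A)\le D_A$ and $c_2(B)\le D_B$?
\end{question}

\begin{question}\label{q:many}
What is the supremum $\calD_k(D)$ of $c_2(X)$ over metric spaces $X=A_1\cup\dots\cup A_k$ with all $c_2(A_i)\le D$? In particular, what is $\calD_k(1)$?
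\end{question}

\noindent We answer Question~\ref{q:two} asymptotically, with the exact leading constant, and determine $\calD_k(1)$ up to a factor of $O((\log\log k)^2)$.

\medskip
The main theorem of \cite{MM} states that $\calD(D_A,D_B)\le 7D_AD_B+2(D_A+D_B)$ and $\calD(1,1)<8.93$. The same paper gives the lower bound $\max(D_A,D_B,3)$ (see also \cite{OR}) and conjectures that $\calD(D,D)=\Theta(D^2)$.

Question~\ref{q:many} goes back to Mendel and Naor \cite{MN}, who asked whether $\calD_k(D)\le f(D)\log k$ for some function $f$. For $D=1$, this would strengthen Bourgain's theorem \cite{Bourgain}, which is the case of singletons. That case already forces $\calD_k(1)=\Omega(\log k)$ \cite{LLR}. Iterating the theorem of \cite{MM} gives $\calD_k(1)\le 2^{O(k)}$. Recently, Chakarov, Mahabadi, Y.~Makarychev, and Vakilian \cite{CMMV} proved that
$$\calD_k(1)=O(k^{1.128}\log k),\qquad \calD_k(D)=O(Dk^{D-1+\pi/D}\log k),\qquad \calD(1,1)<3.997.$$
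They also obtained distortion $O(\log k)$ under the extra hypothesis that every $A_i$ remains isometrically Euclidean when any two points of $X$ are added to it.

\subsection{Preliminaries}
We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. For a map $f$ into Hilbert space, let $|\nabla f|(x,y)=\|f(x)-f(y)\|$. A \emph{weight} on a finite set is a nonnegative function $w$ on unordered pairs of distinct points. We write
$$w(h)=\sum_{\{x,y\}}w_{xy}\,h(x,y),\qquad w[f]=w(|\nabla f|^2).$$
Thus $w[\cdot]$ is the quadratic form of the graph Laplacian of $w$. The restriction of $w$ to pairs in a set $C$ is $w_C$. We write $v\preceq w$ if $v[f]\le w[f]$ for all $f$. We use the following known results.

\begin{itemize}
\item \emph{The Kirszbraun theorem} \cite{Kirszbraun}. A Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same Lipschitz constant.
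\item \emph{Duality} \cite{LLR}. On a finite metric space $X$ with at least two points, there are weights $v\preceq w$ with $w(d^2)=1$ and $v(d^2)=c_2(X)^2$.
\item \emph{Truncation} \cite{Schoenberg}. For a map $f$ into $\ell_2$ and $T>0$, there is a map $f^{(T)}$ into $\ell_2$ with
$\langle f^{(T)}(x),f^{(T)}(y)\rangle=T^2\exp(-\|f(x)-f(y)\|^2/T^2)$. Its values have norm $T$, and
$$\min(|\nabla f|,T)\le|\nabla f^{(T)}|\le\sqrt2\min(|\nabla f|,T).$$
\item \emph{Collapsing a hyperplane} \cite[Corollary 14]{BMMM}. There is a map $\Gamma:\ell_2\times[0,\infty)\to\ell_2$ with $\Gamma(u,0)=0$ and
$\|\Gamma(u,a)-\Gamma(u',a')\|=\Theta(\min(\|u-u'\|+|a-a'|,\ a+a'))$.
\item \emph{Compactness} \cite[Lemma 2.9]{MM}. A separable metric space embeds into $\ell_2^m$, where $m\le\infty$, with distortion at most $D$ if all its finite subsets do.
\end{itemize}
By the last item, it suffices to prove the upper bounds for finite spaces.

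\subsection{Our Results}
We begin with unions of two sets.

\begin{theorem}\label{thm:two}
Let $X=A\cup B$, where $A$ and $B$ embed into $\ell_2^a$ and $\ell_2^b$ with distortions $D_A$ and $D_B$.

I. The space $X$ embeds into $\ell_2^{a+b+1}$ with distortion at most $D_AD_B+2(D_A+D_B)$.

II. We have $c_2(X)\le\bigl(1/\sqrt2+O(\min(D_A,D_B)^{-1/2})\bigr)D_AD_B$.
\end{theorem}

Our main result treats any number of sets.

\begin{theorem}\label{thm:many}
If a metric space $X$ is the union of $k\ge3$ subsets that embed isometrically into $\ell_2$, then
$$c_2(X)=O\bigl(\log k\,(\log\log k)^2\bigr).$$
\end{theorem}

The constant $1/\sqrt2$ in Theorem~\ref{thm:two} is optimal, and Theorem~\ref{thm:many} does not extend to subsets of bounded distortion.

\begin{theorem}\label{thm:lower-two}
For all $D_A,D_B\ge1$, we have $\calD(D_A,D_B)\ge D_AD_B/\sqrt2$.
\end{theorem}

\begin{theorem}\label{thm:lower-many}
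For $D>1$ and $k=2^h$, we have $\calD_k(D)\ge D\bigl((1+D^2)/4\bigr)^{h/2}$. In particular, $\calD_k(2)=\Omega(k^{0.16})$.
\end{theorem}

So the question of Mendel and Naor has a negative answer for every $D>\sqrt3$. For $D=1$, we fall short of the bound they asked for by the factor $(\log\log k)^2$. We do not improve the numerical bound on $\calD(1,1)$ from \cite{CMMV}.

\section{Proof of Theorem~\ref{thm:two}}
As in \cite{MM}, we extend the embedding of each set to the other set and take the direct sum of the two extensions and a correction term. The following lemma provides the extensions. A trade-off of this type, between internal and crossing pairs, is also the basic step in \cite{CMMV}.

\begin{lemma}\label{lem:ext}
Let $A$ and $B$ be nonempty, possibly overlapping, subsets of a finite metric space. Let $\varphi_A:A\to\ell_2$ be non-contracting, and let $\varphi_B$ be a $\Lambda$-Lipschitz map from $B$ to a Hilbert space $H$. If $p,q>0$ and $2/p^2+1/q^2=1$, then there is a map $\psi:A\to H$ such that
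$$|\nabla\psi|\le\Lambda q\,|\nabla\varphi_A|\qquad\text{and}\qquad\|\psi(a)-\varphi_B(b)\|\le\Lambda p\,d(a,b)\quad\text{for all }a\in A,\ b\in B.$$
\end{lemma}
\begin{proof}
Let $z_{ab}=q\varphi_A(a)\oplus p\,d(a,b)e_{ab}$, where the vectors $e_{ab}$, $(a,b)\in A\times B$, are orthonormal. For $(a,b)\ne(a',b')$, the triangle and Cauchy--Schwarz inequalities give
$$d(b,b')^2\le p^2d(a,b)^2+q^2d(a,a')^2+p^2d(a',b')^2\le\|z_{ab}-z_{a'b'}\|^2.$$
So the map $z_{ab}\mapsto\varphi_B(b)$ is well defined and $\Lambda$-Lipschitz. Let $g$ be its Kirszbraun extension, and put $\psi(a)=g(q\varphi_A(a)\oplus0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $A$ and $B$ are disjoint and nonempty. Take non-contracting embeddings $\varphi_A$ and $\varphi_B$ with Lipschitz constants at most $D_A$ and $D_B$. Extend $\varphi_B$ to $\psi_B:X\to\ell_2^b$ by Lemma~\ref{lem:ext} with a parameter $p$. Symmetrically, extend $\varphi_A$ to $\psi_A$ with a parameter $p'$.

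Let $R_x$ be the distance from $x$ to the set, $A$ or $B$, that does not contain it. Put $t(a)=(1+pD_B)R_a$ for $a\in A$ and $t(b)=(1+p'D_A)R_b$ for $b\in B$. Comparing each point with its nearest neighbor in the other set, we get
\begin{equation}\label{eq:psi}
|\nabla\psi_B|(x,y)\ge d(x,y)-\!\!\sum_{z\in\{x,y\}\cap A}\!\!t(z),\qquad
|\nabla\psi_A|(x,y)\ge d(x,y)-\!\!\sum_{z\in\{x,y\}\cap B}\!\!t(z).
\end{equation}
Denote $\Pi=D_AD_B$ and $S=D_A+D_B$.

\smallskip
I. Let $p^2=2+D_A$ and $p'^2=2+D_B$. Let $\psi_\Delta=t/\sqrt2$ on $A$ and $\psi_\Delta=-t/\sqrt2$ on $B$, and define $\Psi=\psi_A\oplus\psi_B\oplus\psi_\Delta$. This map is non-contracting on $A$ and on $B$. For a crossing pair $a,b$, let $\bar t=(t(a)+t(b))/2$. By (\ref{eq:psi}) and convexity,
$$|\nabla\Psi|^2\ge2\max(d-\bar t,0)^2+2\bar t^{\,2}\ge d^2.$$

For pairs in $A$, the ratio $|\nabla\Psi|^2/d^2$ is at most
$$D_A^2+(1+2/D_A)\Pi^2+\tfrac12(1+pD_B)^2\le D_A^2+1+(D_A^2+3D_A+2)D_B^2\le(\Pi+2S)^2.$$
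Pairs in $B$ are symmetric. For crossing pairs, we use $R_a,R_b\le d(a,b)$, together with $2pp'\le p^2+p'^2$, $2p\le1+p^2$, and $2p'\le1+p'^2$. The ratio is at most
$$p^2D_B^2+p'^2D_A^2+\tfrac12(2+pD_B+p'D_A)^2\le3S^2+2\Pi S+3S+2-2\Pi\le(\Pi+2S)^2.$$

II. Let $\eps=\min(D_A,D_B)^{-1/2}$. By part I, we may assume that $\eps\le1/2$. Let $p=p'=\sqrt{2/\eps}$, so that $q^2=1/(1-\eps)$, and let
$$K=(1+p\max(D_A,D_B))/\eps\lesssim\sqrt\eps\,\Pi.$$
Put $\lambda_A(a)=\Gamma(\varphi_A(a),KR_a)$ on $A$ and $\lambda_A=0$ on $B$. Define $\lambda_B$ symmetrically. A constant multiple $\lambda$ of $\lambda_A\oplus\lambda_B$ satisfies
$$\min\bigl(d(x,y),K(R_x+R_y)\bigr)\le|\nabla\lambda|(x,y)\lesssim Kd(x,y)\qquad\text{for all }x,y\in X.$$
Let $\Psi=2^{-1/2}(\psi_A\oplus\psi_B)\oplus\lambda$. If $d\le K(R_x+R_y)$, then $|\nabla\lambda|\ge d$. Otherwise, $t(x)+t(y)\le\eps d$, and (\ref{eq:psi}) gives $|\nabla\Psi|\ge(1-\eps)d$. The squared Lipschitz constant of $\Psi$ is at most $q^2\Pi^2/2+O(K^2)=(1/2+O(\eps))\Pi^2$.
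\end{proof}

\section{Proof of Theorem~\ref{thm:many}}
Here is the plan. By duality, we have to bound $v(d^2)$ in terms of $w(d^2)$ for weights $v\preceq w$. Near each set $A_i$, the metric $d$ agrees with a Euclidean metric up to a small additive error. We partition $X$ hierarchically, and each time we pass from a cluster to a child, we switch to the Euclidean metric of a closer set $A_i$.

The cost of a switch is measured by a Schur complement built from $w+sv$. To make use of the relation $v\preceq w$, we need $s<0$ (Lemma~\ref{lem:cut}). However, additive errors in distances control the cost only for $s\ge0$, when the Schur complement is itself a graph Laplacian (Lemma~\ref{lem:err}). We pass from positive to negative $s$ by analytic continuation (Lemma~\ref{lem:D}). The resulting bound involves $c_2(X)$ itself and a single-scale analog of it, which we estimate by the same method (Lemma~\ref{lem:M}).

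\subsection{Euclidean approximations}
Let $X=A_1\cup\dots\cup A_k$ be finite, with all $A_i$ nonempty. We call the indices $i$ \emph{colors}. Put
$$u_i(x)=d(x,A_i),\qquad L=2+\ln k,\qquad D=c_2(X).$$
We assume that $D\ge L$, since otherwise we are done. Fix $F:X\to\ell_2$ such that $\sigma=|\nabla F|$ satisfies $d\le\sigma\le Dd$.

Let $M\le D$ be the least number such that, for every $T>0$, some $M$-Lipschitz map $\Phi_T:X\to\ell_2$ has $|\nabla\Phi_T|\ge T$ on all pairs with $d\ge T$. Denote
$$Q=L(D+M\ln D).$$

Apply Lemma~\ref{lem:ext} with $p=2$ to the map $F$ on $X$ and an isometric embedding of $A_i$. We get a map $f_i:X\to\ell_2$ such that $\rho_i=|\nabla f_i|$ satisfies
\begin{equation}\label{eq:fi}
\rho_i\le\sqrt2\,\sigma,\qquad|\rho_i(x,y)-d(x,y)|\le3(u_i(x)+u_i(y)).
\end{equation}
For $R>0$, define the function
$$\err_R=\min(\sigma,R)^2+Rd\cdot\mathbf 1_{d\ge R}.$$
Note that $d\min(\sigma,R)\le\err_R\le2R\sigma$. If $u_i(x),u_i(y)\le2R$, then $|\rho_i-d|\le12\min(\sigma,R)$ on the pair $x,y$. Therefore,
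\begin{equation}\label{eq:err}
|\rho_i^2-d^2|(x,y)\lesssim\err_R(x,y)\qquad\text{whenever }u_i(x),u_i(y)\le2R.
\end{equation}

\subsection{A random hierarchy}
We use the random partitions of \cite{CKR,FRT}, with the sets $A_i$ as centers. Order the colors so that an arbitrary prescribed color $i_0$ comes first and the rest follow in uniformly random order. Independently, choose $U$ uniformly in $[0,1)$. We call the numbers $2^{U+n}$, $n\in\mathbb Z$, \emph{radii}.

Let $c(x,r)$ be the first color $i$ with $u_i(x)\le r$. For a radius $R$, let $\calP_R$ be the partition of $X$ in which $x$ and $y$ are in the same class if $c(x,r)=c(y,r)$ for all radii $r\ge R$. Let $\pad_R(x)\in(0,\infty]$ be the distance from $x$ to the complement of its class.

\begin{definition}
A cluster of radius $R$ is a class $C$ of $\calP_R$ on which $c(\cdot,R)\ne c(\cdot,2R)$. We denote these two colors by $i(C)$ and $i'(C)$, respectively, and the radius by $R(C)$. The set $X$ is an additional root cluster, with radius $\infty$ and color $i(X)=i_0$. Clusters of different radii are regarded as different even if they coincide as sets.
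\end{definition}

The parent of a non-root cluster $C$ is the cluster of least radius greater than $R(C)$ that contains $C$. Its color is $i'(C)$. The children of a cluster are disjoint, but need not cover it. We write $\sum'_C$ for a sum over non-root clusters. By (\ref{eq:err}),
\begin{equation}\label{eq:switch}
|\rho_{i'(C)}^2-\rho_{i(C)}^2|\lesssim\err_{R(C)}\qquad\text{on pairs in }C.
\end{equation}

Define $\rho(x,y)=\rho_{i(C)}(x,y)$, where $C$ is the cluster of least radius containing $x$ and $y$. If no $\calP_R$ separates $x$ and $y$, then $u_{i(C)}$ vanishes at both points, and $\rho(x,y)=d(x,y)$. Otherwise, let $R$ be the largest radius that separates them. Then $i(C)=c(x,2R)=c(y,2R)$, so
\begin{equation}\label{eq:rho}
|\rho^2-d^2|(x,y)\lesssim\err_R(x,y).
\end{equation}

\begin{lemma}\label{lem:pad}
Every point lies in at most $L$ clusters in expectation. Further, let $x\ne y$, $d=d(x,y)$, and $0<\eps\le1/2$. Call a radius $R$ bad if $\min(\pad_R(x),\pad_R(y))\le\max(d,\eps R)$. Then
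$$\E\sum_{R\ \mathrm{bad}}\frac{R}{\max(d,\eps R)}\lesssim L.$$
\end{lemma}
\begin{proof}
Let $\Rec(x)$ be the set of minima of $u_i(x)$ over initial segments of the order. The color in position $j\ge2$ gives a new minimum with probability at most $1/(j-1)$. So $\E|\Rec(x)|\le L$. Each color $c(x,r)$ gives a new minimum, which proves the first statement.

If $c(x,r)\ne c(z,r)$, then the minima at $x$ and at $z$ over some initial segment lie on different sides of $r$. Hence $|a-r|\le d(x,z)$ for some $a\in\Rec(x)$. Thus, for every bad $R$, there are a radius $r=2^jR$ with $j\ge0$ and a number $a\in\Rec(x)\cup\Rec(y)$ such that $|a-r|\le\max(d,\eps_jr)$, where $\eps_j=2^{-j}\eps$.

Fix the order, $a$, and $j$. The radii have intensity $dr/(r\ln2)$, so the expected contribution of $(a,j)$ is at most
$$\frac{2^{-j}}{\ln2}\int_0^\infty\frac{\mathbf 1\{|a-r|\le\max(d,\eps_jr)\}}{\max(d,\eps_jr)}\,dr
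\le\frac{2^{-j}}{\ln2}\Bigl(2+\frac1{\eps_j}\ln\frac{1+\eps_j}{1-\eps_j}\Bigr)\lesssim2^{-j}.$$
Now sum over $j$ and $a$ and average over the order.
\end{proof}

\subsection{Schur complements}
Let $v\preceq w$ be weights, with $w$ strictly positive. For a cluster $C$ and $x\in C$, let
$$m_C(x)=4\sum_{y\notin C}(w_{xy}+v_{xy}).$$
Extending a map $g:C\to\ell_2$ by zero and using $v\preceq w$, we get
\begin{equation}\label{eq:dom}
v_C[g]\le w_C[g]+\sum_{x\in C}m_C(x)\|g(x)\|^2.
\end{equation}
Let $m$ be a function on $X$ that is either identically zero or strictly positive. For $s\ge-1/2$, define
\begin{equation}\label{eq:K}
K^m_{C,s}[f]=\min_{g:C\to\ell_2}\Bigl\{w_C[g]+s\,v_C[g]+\sum_{x\in C}(m_C(x)+m(x))\|g(x)-f(x)\|^2\Bigr\}.
\end{equation}
We omit the superscript when $m=0$. If $m=0$ and $C=X$ as a set, this form is zero.

In all other cases, $\mu=m_C+m$ is strictly positive on $C$, and we view it as a diagonal matrix. Let $W$ and $V$ be the Laplacians of $w_C$ and $v_C$, and let $\calL_s=W+sV$. By (\ref{eq:dom}), $\calL_s+\mu$ is positive definite. With $G=(\calL_s+\mu)^{-1}$, the minimizer in (\ref{eq:K}) is $g=G\mu f$, and the form has the matrix
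\begin{equation}\label{eq:matrix}
\mu-\mu G\mu=\calL_s-\calL_sG\calL_s.
\end{equation}
Now let $s\ge0$. The Neumann series shows that the entries of $G$ are nonnegative and non-increasing in $\mu$. Also, $\sum_yG(x,y)\mu(y)=1$. So (\ref{eq:matrix}) is the Laplacian of the weight $\mu(x)G(x,y)\mu(y)$. We denote this weight by $K^m_{C,s}$ as well. Taking $g=f$ shows that $K^m_{C,s}[f]\le(w+sv)_C[f]$.

\begin{lemma}\label{lem:cut}
Let $0\le\delta\le1/2$, and write $K_C=K^m_{C,-\delta}$. Then
$$K_X[f_{i_0}]+\frac\delta2\,v(\rho^2)\le2w(\rho^2)+{\sum_C}'\bigl(K_C[f_{i'(C)}]-K_C[f_{i(C)}]\bigr).$$
\end{lemma}
\begin{proof}
Fix a cluster $C$ and let $f=f_{i(C)}$. On each child $C'$, let $g$ be a minimizer for $K_{C'}[f]$. On the rest of $C$, let $g=f$. Put $b(x)=\|g(x)-f(x)\|^2$. Let $\partial_C$ be the set of pairs in $C$ that do not lie in a common child. On such a pair, $|\nabla f|=\rho$, so
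$$\tfrac12\rho^2-2(b(x)+b(y))\le|\nabla g|^2\le2\rho^2+4(b(x)+b(y)).$$
Hence
$$(w_{xy}-\delta v_{xy})|\nabla g|^2\le(2w_{xy}-\tfrac\delta2v_{xy})\rho^2+4(w_{xy}+v_{xy})(b(x)+b(y)).$$
When we sum over $\partial_C$, the coefficient of $b(x)$ for $x\in C'$ is exactly $m_{C'}(x)-m_C(x)$. Using $g$ in (\ref{eq:K}), we get
$$K_C[f_{i(C)}]\le\sum_{C'\text{ child of }C}K_{C'}[f_{i(C)}]+\sum_{\{x,y\}\in\partial_C}(2w_{xy}-\tfrac\delta2v_{xy})\rho(x,y)^2.$$
Sum over all clusters, and note that every pair belongs to exactly one set $\partial_C$.
\end{proof}

Let $Z=\sum_C(w+v)_C(\sigma^2)$, where the sum includes the root. Since $v(\sigma^2)=v[F]\le w[F]$, Lemma~\ref{lem:pad} gives
\begin{equation}\label{eq:Z}
\E Z\le2LD^2\,w(d^2).
\end{equation}

\begin{lemma}\label{lem:err}
There is a random variable $\Err$ with $\E\Err\lesssim Q\,w(d^2)$ such that, for all $s\in[0,1]$,
$${\sum_C}'K_{C,s}(\err_{R(C)})+(w+v)(|\rho^2-d^2|)\le\Err.$$
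\end{lemma}
\begin{proof}
For a radius $R$, let $N_R$ be the sum of the weights $K_{C,s}$ over clusters of radius $R$, plus the restriction of $w+v$ to pairs whose largest separating radius is $R$. By (\ref{eq:rho}), it suffices to bound $\sum_RN_R(\err_R)$. We have
\begin{equation}\label{eq:decomp}
\err_R\le|\nabla F^{(R)}|^2+\sum_t\frac2t\,|\nabla\Phi_{tR}^{(tR)}|^2+\frac{\sigma^2}D,
\end{equation}
where $t$ ranges over the powers of $2$ in $[1,D]$. Indeed, the term with index $t$ is at least $Rd$ if $tR\le d<2tR$, and the last term is at least $Rd$ if $d\ge DR$.

The last term contributes $\sum_RN_R[F]/D\le Z/D$, and we bound its expectation by (\ref{eq:Z}).

Up to a factor of $2$, each other term has the form $t^{-1}|\nabla\Psi_R|^2$. Here $\Psi_R$ takes values of norm $T=tR$ and is $\sqrt2\Lambda$-Lipschitz. For the first term we take $t=1$ and $\Lambda=D$; for the others we take $\Lambda=\max(M,2t)$. Fix one term, and let $\eps=t/\Lambda\le1/2$.

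Assign orthonormal vectors to the classes of $\calP_R$, and let $e_x$ be the vector of the class of $x$. Define
$$\zeta(x)=\min\Bigl(1,\frac{\pad_R(x)}{\eps R}\Bigr)e_x,\qquad g=(1-\|\zeta\|)\Psi_R,\qquad\widehat\Psi_R=g\oplus T\zeta.$$
Then $\|g-\Psi_R\|=T\|\zeta\|$. For $x$ and $y$ in different classes, $|\nabla\zeta|^2=\|\zeta(x)\|^2+\|\zeta(y)\|^2$. So $|\nabla\Psi_R|^2\le3|\nabla\widehat\Psi_R|^2$ on such pairs. For the same reason, using $g$ in (\ref{eq:K}) gives
$$\sum_{C:\,R(C)=R}K_{C,s}[\Psi_R]\le(w+v)[g]+4(w+v)[T\zeta].$$
Therefore, $N_R[\Psi_R]\le7(w+v)[\widehat\Psi_R]\le14\,w[\widehat\Psi_R]$.

The function $\pad_R$ is $1$-Lipschitz on each class, and $\pad_R(x)\le d(x,y)$ if $x$ and $y$ are in different classes. So $\zeta$ is $\sqrt2/(\eps R)$-Lipschitz. Since $T=\Lambda\eps R$, we get $|\nabla\widehat\Psi_R|\lesssim Td/\max(d,\eps R)$. If $R$ is not bad for a pair, then $g$ vanishes at both points and $\zeta$ takes equal values at them, so $|\nabla\widehat\Psi_R|=0$. Thus
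$$\frac1t\sum_RN_R[\Psi_R]\lesssim\Lambda\sum_{\{x,y\}}w_{xy}\,d(x,y)^2\sum_{R\text{ bad for }x,y}\frac R{\max(d(x,y),\eps R)}.$$
The right-hand side does not depend on $s$. By Lemma~\ref{lem:pad}, its expectation is $O(\Lambda L\,w(d^2))$. Finally, the values of $\Lambda$ for all terms in (\ref{eq:decomp}) add up to $O(D+M\ln D)$.
\end{proof}

\subsection{Analytic continuation}
\begin{lemma}\label{lem:D}
We have $D^2\lesssim Q\ln^2D$.
\end{lemma}
\begin{proof}
By duality, after slightly increasing $w$ and rescaling, there are weights $v\preceq w$ with $w>0$, $w(d^2)=1$, and $v(d^2)\ge D^2/2$. By Markov's inequality, we can fix a hierarchy with $\Err\lesssim Q$ and $Z\lesssim LD^2\le DQ$. Let
$$H(s)={\sum_C}'\bigl(K_{C,s}[f_{i'(C)}]-K_{C,s}[f_{i(C)}]\bigr).$$
For $s\in[0,1]$, each $K_{C,s}$ is a weight. So $|H(s)|\lesssim Q$ by (\ref{eq:switch}) and Lemma~\ref{lem:err}.

We extend $H$ to complex $s$ with $|s|\le1/2$ by formula (\ref{eq:matrix}). Clusters that equal $X$ as sets contribute zero. For any other cluster, let $P=W+m_C$. Both $W$ and $V$ lie between $0$ and $P$ in the positive semidefinite order, by (\ref{eq:dom}). Hence
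$$G=P^{-1/2}\bigl(I+sP^{-1/2}VP^{-1/2}\bigr)^{-1}P^{-1/2}$$
is analytic in a neighborhood of this disk, and the middle factor has norm at most $2$ in the disk. For a real function $f$, we also have $\|P^{-1/2}Wf\|^2\le w_C[f]$ and $\|P^{-1/2}Vf\|^2\le v_C[f]$. The second expression in (\ref{eq:matrix}) now gives $|K_{C,s}[f]|\lesssim(w+v)_C[f]$. Summing over coordinates and clusters and using (\ref{eq:fi}), we get $|H(s)|\lesssim Z\lesssim DQ$ for $|s|\le1/2$.

Consider $H(z^2/2)$ on the upper half of the unit disk. It is $O(Q)$ on the diameter and $O(DQ)$ on the semicircle. The harmonic function $\gamma(z)=\frac2\pi\arg\frac{1+z}{1-z}$ equals $0$ on the diameter and $1$ on the semicircle. The maximum principle for $\ln|H(z^2/2)|$, that is, the classical two-constants theorem, gives
$$|H(z^2/2)|\lesssim QD^{\gamma(z)}.$$
Let $\delta=1/(4\ln^2D)<1/2$, and let $z$ be the point of the half-disk with $z^2=-2\delta$. Then $\gamma(z)=\frac4\pi\arctan\sqrt{2\delta}\le1/\ln D$. Therefore, $|H(-\delta)|\lesssim Q$.

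Lemma~\ref{lem:cut} with $m=0$ now gives
$$\frac\delta2\Bigl(\frac{D^2}2-\Err\Bigr)\le\frac\delta2\,v(\rho^2)\le2(1+\Err)+H(-\delta)\lesssim Q.$$
Hence $\delta D^2\lesssim Q$.
\end{proof}

\subsection{Embedding a single scale}
We now bound $M$. The passage from quadratic inequalities to Lipschitz maps by the minimax theorem follows Ball \cite{Ball}.

\begin{lemma}\label{lem:h}
For every color $i$, there is a map $h_i:X\to\ell_2$ such that $|\nabla h_i|\lesssim\sqrt Q\,d$ and $\|h_i-f_i\|\lesssim\sqrt{D/L}\,u_i$.
\end{lemma}
\begin{proof}
Let $w$ and $m$ be arbitrary and strictly positive, and denote $I=\sum_xm(x)u_i(x)^2$. Take $v=0$ and $i_0=i$, and fix a hierarchy with $\Err\lesssim Q\,w(d^2)$.

For a non-root cluster $C$, split the weight $K^m_{C,0}=\mu(x)G(x,y)\mu(y)$ into $m_C(x)G(x,y)m_C(y)$ and a nonnegative remainder $J_C$. By the monotonicity of $G$, the first part is at most $K_{C,0}$ on every pair. Since $\sum_yG(x,y)\mu(y)=1$, the total mass of $J_C$ is at most $m(C)=\sum_{x\in C}m(x)$. Also, $J_C(\sigma^2)\le K^m_{C,0}[F]\le w_C(\sigma^2)$. Therefore, for $R=R(C)$,
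$$J_C(\err_R)\le2R\,J_C(\sigma)\le2\sqrt{R^2\,m(C)\,w_C(\sigma^2)}.$$
If $C$ is a child of the root, then $R(C)<u_i$ on $C$. Radii decrease at least by a factor of $2$ from parent to child, so $R(C)\le2^{1-j}u_i$ on a cluster of depth $j$. Clusters of the same depth are disjoint. By the Cauchy--Schwarz inequality,
$${\sum_C}'J_C(\err_{R(C)})\le\sum_{j\ge1}2^{2-j}\sqrt{I\,w(\sigma^2)}\le4D\sqrt{I\,w(d^2)}\le2LD\,w(d^2)+\frac{2D}LI.$$
Combining this with Lemma~\ref{lem:cut} for $\delta=0$, (\ref{eq:switch}), and Lemma~\ref{lem:err}, we obtain an absolute constant $C_0$ such that
$$\min_g\Bigl\{w\bigl(|\nabla g|^2-C_0Qd^2\bigr)+\sum_xm(x)\Bigl(\|g(x)-f_i(x)\|^2-C_0\frac DLu_i(x)^2\Bigr)\Bigr\}\le0.$$
We may restrict $g$ to the compact convex set of maps into the convex hull of $f_i(X)$. By continuity, the inequality then holds for all nonnegative $w$ and $m$. The expression in braces is convex in $g$ and linear in $(w,m)$. By the minimax theorem, one map $g=h_i$ makes it nonpositive for all $(w,m)$.
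\end{proof}

\begin{lemma}\label{lem:M}
We have $M\lesssim\sqrt Q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:h} and (\ref{eq:fi}), there is $\kappa\lesssim\sqrt{D/L}$ such that
$$|\nabla h_i|(x,y)\ge d(x,y)-\kappa(u_i(x)+u_i(y)).$$
Given $T>0$, let $r=T/(4\kappa)$ and $a_i(x)=\max(k^{-u_i(x)/r}-1/k,\,0)$. The vector $a(x)\in\ell_2^k$ has norm at least $1/2$, since some $u_i(x)$ is zero. Let $\theta=a/\|a\|$ and $\lambda=(\ln k)/r$. If $\lambda d(x,y)\le1$, then
$$|a_i(x)-a_i(y)|\le2\lambda d(x,y)\,(a_i(x)+1/k),$$
so $|\nabla a|\le6\lambda d\,\|a(x)\|$ and $|\nabla\theta|\le12\lambda d$. The last inequality is trivial if $\lambda d>1$.

Define $\Phi=\bigoplus_i\theta_i\,h_i^{(T)}$. Its values have norm $T$, and its Lipschitz constant is $O(T\lambda+\sqrt Q)=O(\sqrt{LD}+\sqrt Q)=O(\sqrt Q)$.

Suppose that $d(x,y)\ge T$. If $\theta_i(x)\theta_i(y)>0$, then $u_i(x),u_i(y)<r$, and thus $|\nabla h_i|(x,y)\ge T/2$. Hence $\langle\Phi(x),\Phi(y)\rangle\le e^{-1/4}T^2$, and $|\nabla\Phi|(x,y)\ge T/2$. So we can take $\Phi_T=2\Phi$.
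\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemma~\ref{lem:M} and the definition of $Q$, we have $Q\lesssim LD+L\sqrt Q\ln D$. Thus $Q\lesssim LD+L^2\ln^2D$. By Lemma~\ref{lem:D},
$$D^2\lesssim D\cdot L\ln^2D+(L\ln^2D)^2.$$
It follows that $D\lesssim L\ln^2D$, and therefore $D\lesssim L\ln^2L$.
\end{proof}

\section{Lower bounds on distortion}
In this section, we prove Theorems~\ref{thm:lower-two} and~\ref{thm:lower-many}. Both constructions glue spaces whose metrics differ by a bounded amount, as in the twisted unions of \cite{JLS,NR}. We use two standard operations.

\emph{Gluing.} Let $(Y_0,d_0)$ and $(Y_1,d_1)$ be finite metric spaces, and let $r>0$. Let $\sim$ be a nonempty relation such that $|d_0(x,x')-d_1(y,y')|\le2r$ whenever $x\sim y$ and $x'\sim y'$. Then the formula
$$d(a,b)=r+\min_{x\sim y}\bigl(d_0(a,x)+d_1(y,b)\bigr)$$
extends $d_0$ and $d_1$ to a metric on the disjoint union. Related points are at distance $r$.

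\emph{A metric transform.} The function $\omega_{c,K}(t)=\min(\sqrt{ct},\,t/K)$ is concave, increasing, and zero at $0$. So it takes pseudometrics to pseudometrics. It satisfies $\sqrt{ct}-cK\le\omega_{c,K}(t)\le\sqrt{ct}$, and $\omega_{c,K}(t)\le1$ for $t\le K$.

\subsection{Two sets}
We construct a graph with edges labeled $A$ and $B$, and two nearly equal metrics on it. The $A$-edges are short in the first metric, and the $B$-edges are short in the second. In both metrics, the ends of a long path that mixes the labels evenly are far apart.

Let $\Pi=D_AD_B$ and $r=\max(D_A,D_B)^2$. Fix $0<\eps\le1/2$ and positive integers $t,N,J,n$. Put $\ell=tN$ and $T=J\ell$. Let $G$ be a finite connected graph of girth greater than $2rT$, in which every vertex meets $2n$ edges of each label. A Cayley graph of a suitable finite quotient of a free group has these properties, because free groups are residually finite.

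We pass to the $\mathbb Z_2$-homology cover of $G$, as in \cite{AGS}. For every walk from a fixed vertex of $G$, record the parity of the number of traversals of each edge. Let $S\subset\F_2^{E(G)}$ be the set of resulting vectors. A vector determines the end vertex of its walk, and extending walks by one edge makes $S$ a covering graph of $G$. In particular, its girth exceeds $2rT$.

For $x,y\in S$, let $H_A$ and $H_B$ be the numbers of $A$-edges and $B$-edges in $x+y$. The edge set $x+y$ has at most two vertices of odd degree. So if $H_A+H_B\le2rT$, it is a path, and this path lifts to a path from $x$ to $y$ in $S$. Define the Euclidean metrics
$$\rho_A=\sqrt{H_A+D_B^2H_B},\qquad\rho_B=\sqrt{D_A^2H_A+H_B}.$$
Let $\Lambda$ be the shortest path metric on the complete graph on $S$, where a link between two points has length
$$\ell+\min\bigl(H_B+H_A/D_B^2,\ H_A+H_B/D_A^2\bigr)=\ell+\min(D_A\rho_A,D_B\rho_B)^2/\Pi^2.$$

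\begin{claim}\label{cl:path}
Split a non-backtracking path of length $T$ from $x$ to $y$ in $S$ into $J$ windows of length $\ell$. If window $j$ has $a_j$ edges labeled $A$ and $b_j$ edges labeled $B$, then $\Lambda(x,y)\ge\sum_j\min(a_j,b_j)$.
\end{claim}
\begin{proof}
We may assume that $\Lambda(x,y)\le T$. Then the sum of $H_A+H_B$ over the links of a shortest chain is at most $rT$, so the links lift to paths. By the girth assumption, these paths together with the given path form a tree. Hence they cover the given path, and each meets it in an interval.

Such an interval partially covers at most two windows, and they contribute at most $\ell$ to the sum. The windows that it covers fully contribute at most $\min(H_A,H_B)$. So the length of each link is at least the contribution of all windows with which it shares an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-two}]
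Let $c=(1-\eps)\Pi^2$, $K=\ell/\eps$, and $\omega=\omega_{c,K}$. Then $\omega(\Lambda)\le\min(D_A\rho_A,D_B\rho_B)$. Indeed, if $\Lambda\le K$, then $\omega(\Lambda)\le1$; otherwise, $(1-\eps)\Lambda\le\Lambda-\ell$. Define the metrics
\begin{align*}
d_A&=\max\Bigl(\omega(\Lambda),\ \sqrt{\omega_{D_A^2,1}(H_A)^2+D_B^2H_B}\Bigr),\\
d_B&=\max\Bigl(\omega(\Lambda),\ \sqrt{D_A^2H_A+\omega_{D_B^2,1}(H_B)^2}\Bigr).
\end{align*}
Since $H_A$ and $H_B$ are integers, $\rho_A\le d_A\le D_A\rho_A$ and $\rho_B\le d_B\le D_B\rho_B$. Further, $|d_A-d_B|\le r$. On edges of $S$, we have $\Lambda\le\ell+1\le K$. So $d_A=1$ on $A$-edges, and $d_B=1$ on $B$-edges. Let $X$ be obtained by gluing $A=(S,d_A)$ and $B=(S,d_B)$ along the identity relation.

Consider a $1$-Lipschitz embedding of $X$ into $\ell_2$ that contracts distances by at most $c_2(X)$. Its restrictions $F_A,F_B:S\to\ell_2$ satisfy $\|F_A-F_B\|\le r$. We use the Markov type inequality \cite{Ball}: for a symmetric Markov chain $(Z_j)$ with uniform initial state and a map $f$ into $\ell_2$,
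$$\E\|f(Z_j)-f(Z_0)\|^2\le j\,\E\|f(Z_1)-f(Z_0)\|^2.$$
In one \emph{move}, choose a uniformly random label and take $t$ random steps along edges with that label. The root mean square displacement of $F_A$ in one move is at most $\sqrt t+2r$. Moves also form a symmetric Markov chain. So the endpoints $x,y$ of $NJ$ moves satisfy
$$\bigl(\E\|F_A(x)-F_A(y)\|^2\bigr)^{1/2}\le\sqrt T\,(1+2r/\sqrt t).$$

As $n\to\infty$, the walk is non-backtracking with probability $1-o(1)$. Each window consists of $N$ moves, so $\E\min(a_j,b_j)\ge(1-N^{-1/2})\ell/2$. By Claim~\ref{cl:path},
$$\bigl(\E\,d_A(x,y)^2\bigr)^{1/2}\ge\sqrt{c\,\E\Lambda(x,y)}-cK\ge\sqrt{c\,(1-N^{-1/2}-o(1))\,T/2}-cK.$$
The ratio of this lower bound to the previous upper bound is at most $c_2(X)$. Let $n\to\infty$, then $J\to\infty$, and finally $t,N\to\infty$ and $\eps\to0$. The ratio tends to $\Pi/\sqrt2$.
\end{proof}

\subsection{Many sets}
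Here the spaces look like Euclidean cubes at large scales. Each doubling of the number of sets multiplies large distances by almost $\sqrt{1+D^2}$. It multiplies our bound on the standard deviation of Lipschitz maps only by about $2$. We write $|\cdot|$ for the Hamming weight and $\Var f=\E\|f-\E f\|^2$.

\begin{lemma}\label{lem:cube}
Let $D>1$, $2\le\lambda<1+D^2$, $h\ge0$, $c=D^2\lambda^h$, and $\theta>2^h$. There is $r\ge1$ such that, for every $n$, there are a finite metric space $X$ with all nonzero distances at least $1$ and a surjection $p:X\to\F_2^n$ with the following properties.
\begin{enumerate}
\item $X$ is the union of $2^h$ sets, each of which has a Euclidean metric $\rho$ with $1\le\rho\le d\le D\rho$ on pairs of distinct points.
\item For all $x,y\in X$, we have $\bigl|d(x,y)-\sqrt{c\,|p(x)+p(y)|}\bigr|\le r$.
\item Let $C\subset\F_2^n$ be a subcube of dimension $N$, with the uniform measure. Let $F:p^{-1}(C)\to\ell_2$ be $1$-Lipschitz, and let $\iota$ be a right inverse of $p$. Then $\sqrt{\Var_C(F\circ\iota)}\le\theta\sqrt N/2+r$.
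\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $h$. For $h=0$, take $X=\F_2^n$ with $d(x,y)=\omega_{D^2,1}(|x+y|)$, $\rho(x,y)=\sqrt{|x+y|}$, and $r=D^2$. Edges of the cube have length $1$, so $\Var_CF\le N/4$ by the Poincar\'e inequality on the cube.

To pass to $h+1$ and a given $\theta'>2^{h+1}$, apply the induction hypothesis with $2^h<\theta<\theta'/2$. Choose an integer $m$ with $2\theta+8r/\sqrt m\le\theta'$. Below, $O(1)$ denotes quantities bounded independently of $n$. Let
$$Y_0=\{(x,v)\in X\times\F_2^n:|p(x)+v|\le m\},\qquad Y_1=\{(u,x)\in\F_2^n\times X:|u+p(x)|\le m\}.$$
Give each of these sets the $\ell_2$-sum of the metrics $d$ and $\sqrt{c|\cdot|}$. Applying $p$ to the entry from $X$, we assign coordinates $(u,v)\in\F_2^n\times\F_2^n$ to every point. For two points, let $H_u$ and $H_v$ be the Hamming distances between their respective coordinates. Then $|H_u-H_v|\le2m$.

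Both metrics are within $r$ of $\sqrt{c(H_u+H_v)}$. So we can glue $Y_0$ and $Y_1$, relating points with equal coordinates. Call the resulting metric $\bar d$. The new space is $X'=Y_0\sqcup Y_1$, with $p'=u$ and
$$d'=\max\bigl(\bar d,\ \omega_{\lambda c,K}(H_u)\bigr),$$
where $K\ge m$ is chosen below. We verify the three properties.

\smallskip
1. Each of the $2^h$ subsets of $X$ gives a subset of $Y_0$ and a subset of $Y_1$. On these, let $\rho'$ be the $\ell_2$-sum of $\rho$ and $\sqrt{c|\cdot|}$. Then $1\le\rho'\le\bar d\le D\rho'$ on distinct points. Also,
$$D\rho'\ge\sqrt{(1+D^2)cH_u}-O(1).$$
Since $\lambda<1+D^2$, we can choose $K$ independent of $n$ so that $D\rho'\ge\sqrt{\lambda cH_u}$ whenever $H_u\ge K$. If $H_u\le K$, then $\omega_{\lambda c,K}(H_u)\le1$. In both cases, $d'\le D\rho'$.

\smallskip
2. We have $\bar d\le\sqrt{2cH_u}+O(1)$ and $\lambda\ge2$. Hence $d'=\sqrt{\lambda cH_u}+O(1)$.

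\smallskip
3. Fixing fewer than $m$ coordinates changes the standard deviation by $O(1)$. So we may assume that $N=mq$ with $q\ge1$. Split the free coordinates of $C$ into $m$ groups of size $q$. Let $I$ contain one uniformly random coordinate from each group, and let $J$ be a uniformly random subset of $I$. Independently, let $u$ be uniform in $C$, and put $v=u+\mathbf 1_J$. Fix a right inverse $\iota$ of $p$, and let $G=F(\iota(u),v)$.

Given $(v,I)$, the point $u$ is uniform in a subcube of dimension $m$. Since $K\ge m$, the map $F(\cdot,v)$ is $1$-Lipschitz for $d$ on the preimage of this subcube. Given $(u,I)$, the same applies to $F(u,\iota(v))$, which is within $r$ of $G$. With $s=\theta\sqrt m/2+2r$, the induction hypothesis gives
$$\E\Var(G\mid v,I)\le s^2,\qquad\E\Var(G\mid u,I)\le s^2.$$
The Markov operator that resamples $I$ given $J$, and then $J$ given $I$, is a tensor product over the groups. Each factor has the simple eigenvalue $1$, and its other eigenvalues are $1/2$ or $0$. So $\Var\phi(J)\le2\,\E\Var(\phi(J)\mid I)$ for every map $\phi$. Each of $u$ and $v$ is independent of $(I,J)$. Hence $f(u)=\E[G\mid u]$ and $g(v)=\E[G\mid v]$ are within $\sqrt2s$ of $G$ in $L_2$, and
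$$\E\|f(u)-g(v)\|^2\le8s^2.$$
Consider the transition from $u$ to $v$. On the character that has $n_j$ coordinates in group $j$, it has eigenvalue $\prod_j(1-n_j/q)$. For a nonconstant character, this lies in $[0,1-1/q]$. Therefore,
$$\E\|f(u)-g(v)\|^2\ge(\Var f+\Var g)/q.$$
So $f$ or $g$ has standard deviation at most $2s\sqrt q\le\theta'\sqrt N/2$. By property 2, both maps are uniformly within $O(1)$ of $F\circ\iota'$, for every right inverse $\iota'$ of $p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-many}]
Take $X$ from Lemma~\ref{lem:cube} and a $1$-Lipschitz embedding $F$ that contracts distances by at most $c_2(X)$. Two independent uniform points of $\F_2^n$ are at expected Hamming distance $n/2$. So properties 2 and 3 give
$$\frac{\sqrt{cn}/2-r}{c_2(X)}\le\sqrt{\Var(F\circ\iota)}\le\theta\sqrt n/2+r.$$
Letting $n\to\infty$, we get $\calD_k(D)\ge D\lambda^{h/2}/\theta$. It remains to let $\lambda\to1+D^2$ and $\theta\to2^h$.
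\end{proof}

\section{Open problems}
We conclude with three questions that our results leave open.

\begin{question}
Is $\calD_k(1)=\Theta(\log k)$? Our proof loses logarithmic factors in the analytic continuation and in the sum over $t$ in (\ref{eq:decomp}). We do not know whether these losses are necessary.
\end{question}

\begin{question}
Does $\calD_k(D)$ grow polynomially in $k$ for every $D>1$? Theorem~\ref{thm:lower-many} shows this only for $D>\sqrt3$. For large $D$, the exponent is at least $\log_2D-1$ and, by \cite{CMMV}, at most $O(D)$. What is its order of growth?
\end{question}

\begin{question}
Determine $\calD(1,1)$, which lies in $[3,3.997)$ by \cite{MM,CMMV}.
\end{question}

\end{document}
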